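\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{On the strict and smooth unfolding of simple closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C24; Secondary 53A04, 52C25}

\begin{abstract}
We show that every rectifiable simple closed plane curve can be made convex by a length preserving motion in which each chord not contained in the curve grows strictly. If the curve is $C^r$, where $1\le r\le\infty$, the motion can be taken to be an infinitely differentiable path of $C^r$ curves. This proves Pardon's conjecture that smooth curves unfold through smooth curves. His two other conjectures, on smoothness in time and on infinitesimal expansions, are proved for $C^1$ curves and disproved for rectifiable curves. The carpenter's rule theorem for polygons is not used.
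\end{abstract}

\maketitle

\section{Introduction}

A closed piece of thread lies on a desk and nowhere touches itself. We wish to pull it into convex position without changing its length, and without ever letting two of its points approach one another. Connelly, Demaine, and Rote \cite{cdr} proved that this can be done for polygons. Pardon \cite[Theorem 2.2]{pardon} extended their result to all rectifiable curves by passing to a limit. Two things are lost in that limit. The distances, which grow strictly for polygons, are only known not to decrease, and a smooth thread is not known to stay smooth.

This paper recovers both. Theorem \ref{strict} gives a strictly expansive motion for every rectifiable curve. Theorem \ref{smooth} gives a motion which is also smooth in time and loses no derivatives, for every $C^r$ curve with $1\le r\le\infty$. Together with Theorem \ref{sharp}, these results settle the three conjectures in \cite[Section 6]{pardon}. Conjecture 6.2, that smooth curves can be kept smooth, is true. Conjecture 6.1, that the motion can be made smooth in time, and Conjecture 6.3, that there is always a strictly expansive infinitesimal motion, are true for $C^1$ curves and false in general. Pardon also asked for a proof of his theorem that avoids polygonal approximation (Meta-Conjecture 6.4). Ours is one, in the sense that no polygon is ever moved: $C^1$ curves are unfolded directly, and rectifiable curves are treated as limits of analytic ones.

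The closest earlier result on infinitesimal motions is \cite[Corollary 3.2]{pardon}, which expands a closed set of pairs that avoids the diagonal. Continuous tensegrities are also studied in \cite{ashton}. We know of no previous solution of any of the three conjectures.

Several of our tools are borrowed. The scheme of duality, Maxwell--Cremona lifting, and a maximum principle comes from \cite{cdr}, and was adapted to curves in \cite{pardon}. The compactness argument in section \ref{general} is essentially Pardon's. The importance of pointed vertices is familiar from the work of Streinu and of Rote, Santos, and Streinu \cite{rss}, and hinged chains of planar shapes appear in \cite{shapes}. We also use the taut string of \cite{dk}, the development of a cone onto the plane \cite{cks,gw}, and the interpolation of squared distances in a higher dimension \cite{bc}. The main new steps are a lower bound for the expansion which survives uniform limits (section \ref{lift}), a way of spreading finitely many hinges along a curve (section \ref{program}), and an explicit unfolding of nearly convex curves (section \ref{end}).

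\subsection{Notation}

We identify $\R^2$ with $\C$ and put $S=\R/2\pi\Z$. An \emph{arc} is an interval $I=[x,y]$ of length $|I|\le2\pi$, often regarded as a subset of $S$. We write $a\cdot b=\operatorname{Re}(\bar ab)$ and $\det(a,b)=\operatorname{Im}(\bar ab)$. Primes denote derivatives in arc length and dots denote derivatives in time.

\section{Proof for General Curves}\label{general}

\subsection{Preliminaries}

A \emph{curve} is a positively oriented simple closed curve $g:S\to\C$ of unit speed with $g(0)=0$. Every rectifiable simple closed curve has this form after a similarity and a change of parameter. We write $\Gamma$, $\Omega$, $\Omega^*$ for its image, interior, and exterior. Put
\[
D_g(x,y)=|g(x)-g(y)|^2,
\]
and let $\E(g)$ be the mean of $D_g$ over $S\times S$. The pair $(x,y)$ is \emph{taut} if its chord $[g(x),g(y)]$ is contained in $\Gamma$. The chord of a taut pair cannot grow.

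Curves lie in the compact space $\mathcal C$ of $1$-Lipschitz maps $S\to\C$ vanishing at $0$, with the uniform topology. On $\mathcal C$ this is the weak-$*$ topology used in \cite{pardon}. Suppose curves converge in $\mathcal C$ to a simple closed curve. By winding numbers, the limit is positively oriented, and a compact subset of its interior or exterior eventually lies on the same side of the approximating curves. If those curves are convex, so is the limit.

A \emph{motion} is a continuous path $g_t$ of curves. It is \emph{expansive} if $D_{g_s}\le D_{g_t}$ for $s<t$. It is \emph{strict} if, in addition, $D_{g_s}(x,y)<D_{g_t}(x,y)$ whenever $s<t$ and $(x,y)$ is not taut for $g_s$. An \emph{unfolding} is an expansive motion ending at a convex curve. A \emph{$C^r$ motion} is a $C^\infty$ map from a compact interval to $C^r(S,\C)$. A concatenation of strict $C^r$ motions is again one, once time is reparameterized so as to be flat at the junctions.

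\subsection{Main Results}

\begin{theorem}\label{strict}
Every nonconvex curve has a strict unfolding.
\end{theorem}

\begin{theorem}\label{smooth}
For $1\le r\le\infty$, every nonconvex $C^r$ curve has a strict unfolding which is a $C^r$ motion. In particular, for a smooth curve, $g_t(x)$ can be taken jointly smooth on $[0,1]\times S$.
\end{theorem}

An \emph{expansive variation} of $g$ is an absolutely continuous $\varphi:S\to\C$ with $g'\cdot\varphi'=0$ almost everywhere and
\begin{equation}\label{var}
(g(x)-g(y))\cdot(\varphi(x)-\varphi(y))\ge0\quad\text{for all }x,y.
\end{equation}

\begin{theorem}\label{sharp}
\hfill
\begin{itemize}
\item[(1)] Every nonconvex $C^1$ curve has a Lipschitz expansive variation for which \eqref{var} is strict at all pairs that are not taut.
\item[(2)] There is a nonconvex curve whose only expansive variations are the infinitesimal rigid motions.
\item[(3)] There is a curve with no unfolding that is continuous in the Lipschitz norm.
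\end{itemize}
\end{theorem}

By uniform boundedness, a path which is $C^1$ in the weak-$*$ sense is continuous in norm. So (3) refutes Conjecture 6.1 of \cite{pardon} for either topology.

Theorem \ref{smooth} has no real analytic version. Since
\[
D_g(x-u,x+u)=4u^2-\tfrac43\kappa(x)^2u^4+o(u^4),
\]
the absolute curvature $|\kappa(x)|$ cannot increase in an expansive $C^2$ motion. An arc of negative curvature must therefore end as a segment.

Let $\mathcal O\subset\mathcal C\times S^2$ consist of the triples $(f,x,y)$ in which $f$ is a nonconvex curve and $(x,y)$ is not taut. Theorem \ref{flex} will provide open sets $\cU_1,\cU_2,\ldots$ which cover $\mathcal O$ and are invariant under rotation of the first factor, together with numbers $\eta_j>0$. Call a motion \emph{$n$-uniform} if
\begin{equation}\label{unif}
D_{g_t}(x,y)-D_{g_s}(x,y)\ge\eta_j\bigl(\E(g_t)-\E(g_s)\bigr)
\end{equation}
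whenever $j\le n$, $s<t$, and $(g_u,x,y)\in\cU_j$ for all $u\in[s,t]$. The following is proved in section \ref{program}.

\begin{proposition}\label{reach}
Let $f$ be a nonconvex $C^r$ curve of finite total curvature, $1\le r\le\infty$, and let $n\ge1$. There is a convex $C^1$ curve $f_\infty$ such that every $C^1$ neighborhood of $f_\infty$ can be reached from $f$ by a strict, $n$-uniform $C^r$ motion.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{strict}]
Let $f$ be a nonconvex curve and let $F$ map the unit disc conformally onto its interior. Since $f$ is rectifiable, $F$ extends to a homeomorphism of the closed disc which is absolutely continuous on the circle, and $F'(\rho\,\cdot)$ converges in $L^1$ to its boundary values as $\rho\to1$ \cite[Section 6.3]{pom}. After normalization, the images of the circles $|z|=\rho$ therefore give analytic curves $f_n\to f$ in $\mathcal C$. We may assume that they are nonconvex.

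Choose a strict $n$-uniform motion $g^n_t$, $0\le t\le1$, from $f_n$ to within $1/n$ of a convex curve. Parameterize it so that $\E(g^n_t)$ is affine in $t$, and rotate each curve so that $g^n_t(\pi)>0$. For $s<t$ the function $D_{g^n_t}-D_{g^n_s}$ is nonnegative, is uniformly Lipschitz, and has mean at most $\pi^2(t-s)$. So the functions $D_{g^n_t}(x,y)$ are equicontinuous in $(t,x,y)$, and along a subsequence they converge uniformly to some $D_t(x,y)$.

If $t_n\to t$, then any limit point $g$ of $g^n_{t_n}$ has $D_g=D_t\ge D_f$. It is therefore simple and of unit speed. It is also positively oriented, with $g(\pi)>0$. These facts determine $g$; call it $g_t$. It follows that $g^n_t\to g_t$ uniformly in $t$, and that $g_t$ is an unfolding of a rotated copy of $f$. The affine function $\E(g_t)$ is not constant, since otherwise $f$ would be congruent to the convex curve $g_1$.

Stop the motion at the first time $t_0>0$ at which it is convex. If $s<t_0$ and $(x,y)$ is not taut for $g_s$, then $(g_s,x,y)$ lies in some $\cU_j$. So does $(g^n_u,x,y)$, for $u$ near $s$ and $n$ large. Passing to the limit in \eqref{unif} gives $D_t(x,y)>D_s(x,y)$ for $t>s$.
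\end{proof}

\subsection{Pathological Rectifiable Curves}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
The map $z\mapsto z|z|^i$ is bi-Lipschitz. Let $f$ be the image of a circle through $0$, scaled to have length $2\pi$. Then $|f(s)|\ge cs$ on $(0,\pi]$ for some $c>0$, and a continuous argument of $f(s)$ is unbounded as $s\to0^+$.

Suppose $g_t$ is a norm continuous unfolding of $f$. The functions $u_t(s)=g_t(s)/s$ on $(0,\pi]$ vary continuously in the supremum norm and satisfy $|u_t|\ge c$. Thus $|u_t/u_{t'}-1|<1$ when $t'$ is near $t$, and so whether $\arg u_t$ is bounded does not depend on $t$. It is bounded for a convex curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Fix a small $\epsilon>0$. For $n\ge0$ put
\begin{gather*}
\beta_n=\tfrac\pi3-\epsilon(1-2^{-n}),\qquad e_n^\pm=-e^{\pm i\beta_n},\\
P_n^\pm=4^{-n}e_n^\pm,\qquad Q_n^\pm=4^{-n-2}e_n^\pm,\qquad M_n=-4^{-n}/3.
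\end{gather*}
Let $\Gamma$ consist of the polygonal paths $Q_n^-P_n^-M_nP_n^+Q_n^+$, the connecting edges $Q_n^+Q_{n+1}^+$ for even $n$ and $Q_n^-Q_{n+1}^-$ for odd $n$, and the edges $[0,1]$ and $[1,Q_0^-]$.

This is a closed curve of finite length. It is simple for the following reasons. Apart from common endpoints, the radial edges, the connecting edges, and $[1,Q_0^-]$ occupy disjoint sets of arguments. The two edges at $M_n$ lie in the annulus $4^{-n-1}<|z|\le4^{-n}$, which the later edges avoid, and in the sector $|\arg(-z)|\le\beta_n$, which the earlier edges avoid within that annulus.

The points $1,P_0^+,P_0^-$ are the cube roots of unity; call them the \emph{corners}. The rest of $\Gamma$ lies in the open triangle they span, and every other vertex satisfies $|z|\le1/3$.

Regard an expansive variation as a continuous field $v$ on $\Gamma$. On each edge, its component along that edge is constant. After subtracting a rigid motion we have $v(0)=v(1)=0$. Let $N$ be the supremum of $|v|$ over the vertices. Fix a sign, omit it from the notation, and put
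\[
u_n=v(P_n)\cdot e_n=v(Q_n)\cdot e_n.
\]
The vector $P_{n+1}-Q_n$ is a positive multiple of $e_{n+1}+\frac13(e_{n+1}-e_n)$. So \eqref{var} for this pair gives
\[
u_n\le u_{n+1}+2N(\beta_n-\beta_{n+1}).
\]
By continuity $u_n\to0$. Using also the pair $(0,P_0)$, we get $0\le u_0^\pm\le2\epsilon N$.

For the three pairs of corners, the left sides of \eqref{var} are nonnegative and add up to $3(u_0^++u_0^-)$. Hence
\[
0\le(e_0^\pm-1)\cdot v(P_0^\pm)\le12\epsilon N.
\]
Together with the bound on $u_0^\pm$, this gives $|v|\le C\epsilon N$ at the corners, with $C$ absolute. For any $z\in\Gamma$ and any corner $e$,
\begin{equation}\label{corner}
v(z)\cdot(e-z)\le v(e)\cdot(e-z).
\end{equation}
If $|z|\le1/3$, the convex hull of the three vectors $e-z$ contains the disc of radius $1/6$ about $0$. Therefore $N\le12C\epsilon N$, and $N=0$ if $\epsilon$ is small. Now \eqref{corner} shows that $v=0$ on all of $\Gamma$.
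\end{proof}

\section{A Program for $C^1$ Curves}\label{program}

\subsection{Notation}

A $C^1$ curve has a continuous \emph{angle function} $\theta:\R\to\R$, with $g'=e^{i\theta}$ and $\theta(s+2\pi)=\theta(s)+2\pi$. For any continuous $\theta$, any locally bounded $\omega$, and any arc $I=[x,y]$, set
\begin{equation}\label{R1}
R(\theta,\omega;I)=\frac12\iint_{I\times I}\sin\bigl(\theta(s)-\theta(s')\bigr)\bigl(\omega(s)-\omega(s')\bigr)\,ds\,ds'.
\end{equation}
The squared length of the chord of $I$ is $\iint\cos(\theta(s)-\theta(s'))$. Its derivative along a path $\theta_t$ is thus $2R(\theta_t,-\dot\theta_t;I)$.

Let $g$ be a primitive of $e^{i\theta}$. Write $g(y)-g(x)=Le^{i\vartheta}$ and
\[
\ell_I(z)=\det\bigl(z-g(x),\,g(y)-g(x)\bigr).
\]
Then
\begin{equation}\label{R2}
R(\theta,\omega;I)=L\int_I\omega\sin(\theta-\vartheta)\,ds=\int_I\ell_I(g)\,d\omega,
\end{equation}
the last expression being valid when $\omega$ has bounded variation.

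We call $\omega$ \emph{closed} for the curve $g$ if it is periodic and $\int_0^{2\pi}\omega g'=0$. In that case $\varphi(s)=-i\int_0^s\omega g'$ is Lipschitz on $S$, satisfies $g'\cdot\varphi'=0$, and makes the left side of \eqref{var} equal to $R(\theta,\omega;[x,y])$. We then write this number as $R_\omega(x,y)$.

Finally, $E_p$ denotes a step function with a unit jump at each point of $p+2\pi\Z$. A combination $\sum a_pE_p$ is closed exactly when $\sum a_p\ell(g(p))=0$ for all affine functions $\ell$.

\subsection{Hinges}

For a point $p$ of a finite set $H\subset S$, let $p^-$ and $p^+$ be its neighbors in $H$. Let $T_p$ be the tangent line at $g(p)$.

\begin{lemma}\label{hinge}
Let $g$ be a $C^1$ curve. For all small $\alpha>0$ there are a finite set $H\subset S$, with $g(H)$ not collinear, and closed convex polygons $K_p$, $p\in H$, such that:
\begin{itemize}
\item[(1)] $\theta$ oscillates by less than $\alpha$ on each $[p,p^+]$.
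\item[(2)] Apart from $g(p)$, the arc $g([p^-,p^+])$ lies strictly on one side of $T_p$. If $g$ is $C^2$, then $\kappa(p)\ne0$.
\item[(3)] The open arc $g((p,p^+))$ lies in the interior of $K_p$, and $K_p$ lies within $O(\alpha)$ of $\Gamma$.
\item[(4)] $K_{p^-}\cup K_p$ lies in a closed half plane bounded by $T_p$.
\item[(5)] The $K_p$ are disjoint, except that $K_{p^-}\cap K_p=\{g(p)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the vertex set of an inscribed $N$-gon of greatest perimeter. As $N\to\infty$ this perimeter tends to $2\pi$. By compactness, an arc on which $\theta$ oscillates by at least $\alpha$ is longer than its chord by a definite amount. This gives (1) for large $N$.

No vertex lies on the segment joining its neighbors, since it could then be moved elsewhere to increase the perimeter. By maximality, $g([p^-,p^+])$ lies in the solid ellipse with foci $g(p^\pm)$ whose boundary passes through $g(p)$. This gives (2).

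Take the rhombus which has the chord of $[p,p^+]$ as a diagonal and whose sides make the angle $2\alpha$ with it. Let $K_p$ be its intersection with the two half planes, bounded by $T_p$ and $T_{p^+}$, which contain the arc. Then (3) and (4) hold, and $g(H)$ is not collinear for small $\alpha$.

For $z\in K_p$, choose $s\in[p,p^+]$ so that $g(s)$ and $z$ have the same projection to the chord. Then $|z-g(s)|\le2\tan(2\alpha)\operatorname{dist}(s,H)$. If $z$ also lies in $K_q$ with $q\ne p$, and $s'\in[q,q^+]$ is chosen in the same way, we obtain
\[
|g(s)-g(s')|\le2\tan(2\alpha)\operatorname{dist}(s,s').
\]
Since $g$ is bi-Lipschitz, for small $\alpha$ this forces $s=s'\in H$ and $z=g(s)$, which is (5).
\end{proof}

We call $H$ a \emph{hinge set}, and always take $\alpha<1/8$. Put $\sigma_p=1$ if the side in (2) is the left side, and $\sigma_p=-1$ otherwise. Then
\begin{equation}\label{pointed}
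\sigma_p\,\ell_{[x,y]}(g(p))>0\qquad\text{for }p^-\le x<p<y\le p^+.
\end{equation}

Choose disjoint closed intervals $J_p$ centered at the hinges. If $g$ is $C^2$, choose them so that $\kappa\ne0$ on $J_p$. By (2), $\theta$ is nonconstant on each half of $J_p$. So there are $\zeta_0>0$ and $\beta\in(0,1/4)$ with the following property. Call an arc \emph{flat} if $\theta$ oscillates on it by less than $\beta$. Then \emph{every flat arc meeting $[p-\zeta_0,p+\zeta_0]$ is contained in $J_p$.} Let $V$ be the set of pairs which bound no flat arc. It is compact and contains no taut pair.

\subsection{Outline of the Program}

The first step is infinitesimal. It is proved in section \ref{lift}, and it contains Theorem \ref{sharp}(1).

\begin{theorem}\label{flex}
There are rotation invariant open sets $\cU_j\subset\mathcal C\times S^2$ covering $\mathcal O$, and numbers $\eta_j>0$, with the following property. For each nonconvex $C^1$ curve $g$ and each $n$, there are a hinge set $H$ and numbers $m_p>0$ such that
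\[
\omega=\theta+\sum_{p\in H}m_p\sigma_pE_p
\]
is closed and satisfies:
\begin{itemize}
\item[(1)] $R_\omega(x,y)>0$ whenever $(x,y)$ is not taut.
\item[(2)] $R_\omega(x,y)>\eta_j\max R_\omega$ whenever $j\le n$ and $(g,x,y)\in\overline{\cU_j}$.
\end{itemize}
\end{theorem}

The second step turns $\omega$ into a short motion. Call a $C^2$ curve \emph{clean} if $\{\kappa\ne0\}$ has finitely many components and their closures are disjoint.

\begin{proposition}\label{local}
Let $g$ be a nonconvex $C^1$ curve, and let $n\ge1$.
\begin{itemize}
\item[(a)] There is $\delta>0$ with the following property. Every $C^r$ curve of finite total curvature whose angle function is within $\delta$ of $\theta$ begins a strict, $n$-uniform $C^r$ motion which raises $\E$ by at least $\delta$. The absolute curvature measure of the final curve is at most that of the initial curve.
\item[(b)] There is a strict $C^1$ motion from $g$ to a curve of finite total curvature.
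\item[(c)] If $g$ is $C^r$ with $r\ge2$, there is a strict $C^r$ motion from $g$ to a clean curve, inside any given $C^1$ neighborhood of $g$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{reach}]
Consider the curves which can be reached from $f$ by strict $n$-uniform $C^r$ motions and whose absolute curvature measure is at most that of $f$. Their angle functions are equicontinuous. So some sequence of them, along which $\E$ tends to its supremum, converges in $C^1$. The limit $f_\infty$ is simple because $D_{f_\infty}\ge D_f$. If it were not convex, Proposition \ref{local}(a) would carry a late term of the sequence past the supremum.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Take $H$, $m_p$, and $\omega$ from Theorem \ref{flex}. We choose small constants $\zeta<\zeta_0$, $\rho$, $\tau$, $\delta$, in this order. Norms are suprema over $[-4\pi,4\pi]$.

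Let $\tilde\theta$ and $\xi$ be continuous functions with periodic differentials such that:
\begin{itemize}
\item $\tilde\theta$ has locally bounded variation;
\item $\|\tilde\theta-\theta\|\le\delta$ and $\|\xi\|\le\delta$;
\item $\tilde\theta+\xi$ is the angle function of a curve.
\end{itemize}
We construct a motion of that curve. The constants will be so small that every angle function below is within $1/8$ of $\theta$. Each then oscillates by less than $1/2$ on flat arcs and on the $J_p$.

\smallskip\noindent\emph{Step 1: Spreading the hinges.}
Suppose $\sigma_p=1$; the other case is its mirror image. On $J_p$, a primitive of $e^{i\tilde\theta}$ is a $C^1$ graph over the direction of $T_p$. Let $\hat\theta(s)$ be the tangent angle of its lower convex envelope at the point below the parameter $s$. Let $C$ be the set of parameters at which graph and envelope touch, and call the components of $J_p\setminus C$ \emph{pockets}.

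The function $\hat\theta$ is continuous, nondecreasing, constant on each pocket, and equal to $\tilde\theta$ at the points of $C$ inside $J_p$. Comparing the first and last points of $C$ in an interval shows that $d\hat\theta\le(d\tilde\theta)^+$. If $\tilde\theta=\theta$, then $\hat\theta(s)-\theta(p)$ has the sign of $s-p$, by Lemma \ref{hinge}(2). Envelopes depend continuously on the graph. So there is $\rho>0$ such that $d\hat\theta$ gives the window $(p-\zeta,p+\zeta)$ mass greater than $\rho$, for all $\tilde\theta$ near $\theta$.

Choose a continuous function $\omega_p$ which equals $\sigma_pE_p$ outside the translates of this window, and whose differential on the window is a probability measure bounded by $\rho^{-1}d\hat\theta$.

If $\tilde\theta$ is $C^1$, we can and do take $\omega_p$ to be $C^\infty$. Indeed, in that case $d\hat\theta=1_C\tilde\theta'\,ds$, and every pocket contains a point where $\tilde\theta'<0$. So $C$ meets each component of $\{\tilde\theta'>0\}$ in an interval, and we may use a smooth density compactly supported in the interiors of these intervals.

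We claim that
\begin{equation}\label{support}
R(\tilde\theta-b\,\omega_p,\ \omega_p;\ I)\ge0\qquad\text{for }0\le b\le\rho\text{ and }I\subset J_p.
\end{equation}
Let $q$ lie in the support of $d\omega_p$, and put $\gamma=\tilde\theta-\hat\theta$. The function
\[
a=(\hat\theta-b\,\omega_p)-(\hat\theta-b\,\omega_p)(q)
\]
is nondecreasing and is constant on pockets. Consider the arc with angle function $\tilde\theta-b\,\omega_p$. For $s>q$, its height above its tangent line at $q$ is
\[
\int_q^s\sin(a+\gamma)=\int_q^s\sin a\cos\gamma+\int_q^s\cos a\sin\gamma.
\]
The first term is nonnegative. So is the second, since $\gamma=0$ on $C$, and the integral of $\sin\gamma$ over an initial part of a pocket is a height above the envelope. The case $s<q$ is symmetric. Thus this arc lies on one side of its tangent at $q$. For $q\in I$ it follows that $\ell_I$ is nonnegative at the point with parameter $q$, and \eqref{R2} gives \eqref{support}.

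\smallskip\noindent\emph{Step 2: Flat arcs.}
Take $\tau\le1/4$ with $m_p\tau\le\min(\rho/4,1/8)$ for all $p$. On the box
\[
Q=\{(t,b):0\le t\le\tau,\ 0\le b_p\le2m_p\tau\}
\]
put $\theta^{t,b}=(1-t)\tilde\theta-\sum b_p\omega_p$. By Step 1,
\begin{equation}\label{mult}
d\theta^{t,b}=\lambda\,d\tilde\theta\quad\text{for some function }\lambda\text{ with }\tfrac14\le\lambda\le1.
\end{equation}
We claim that if $I$ is flat and $0\le m_p'\le2m_p$, then
\begin{equation}\label{flat}
R\Bigl(\theta^{t,b},\ \tilde\theta+\sum m_p'\omega_p;\ I\Bigr)\ge0,
\end{equation}
with equality only if $\tilde\theta$ is constant on $I$.

Write $\theta^{t,b}=(1-t)\theta^\flat$. The second argument in \eqref{flat} is then $\theta^\flat+\sum m_p''\omega_p$, with $0\le m_p''\le3m_p$. At most one $\omega_p$ is nonconstant on $I$, and if one is, then $I\subset J_p$. For $\Delta=\theta^\flat(s)-\theta^\flat(s')$ we have
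\[
\Delta\sin((1-t)\Delta)\ge\tfrac12\Delta^2,\qquad
|\sin((1-t)\Delta)-(1-t)\sin\Delta|\le t\Delta^2.
\]
Since $\omega_p$ oscillates by at most $1$ on $I$, \eqref{R1} and \eqref{support} bound twice the left side of \eqref{flat} from below by $(\frac12-\frac38)\iint\Delta^2$. This proves the claim.

\smallskip\noindent\emph{Step 3: Keeping the curve closed.}
Put $\theta_{t,b}=\theta^{t,b}+(1-t/\tau)\xi$ and
\[
\Lambda(t,b)=\Bigl(\theta_{t,b}(2\pi)-\theta_{t,b}(0),\ \int_0^{2\pi}e^{i\theta_{t,b}}\Bigr)\in\R\times\C.
\]
Let $\epsilon=\zeta+\tau+\delta/\tau$. The implied constants below depend only on $g$ and $\omega$.

On $Q$, the derivative $\partial\Lambda/\partial b_p$ is within $O(\epsilon)$ of $-\sigma_p(1,-ig(p))$. These vectors span $\R\times\C$, because $g(H)$ is not collinear. Since $\omega$ is closed, $\Lambda_t+\Lambda_bm=O(\epsilon)$. Hence the equation
\[
\dot b=m-\Lambda_b^{\mathsf T}(\Lambda_b\Lambda_b^{\mathsf T})^{-1}(\Lambda_t+\Lambda_bm),\qquad b(0)=0,
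\]
has a smooth solution on $[0,\tau]$ with $\dot b=m+O(\epsilon)$. In particular $0\le\dot b_p\le2m_p$, and the solution stays in $Q$. Along it $\Lambda$ is constant. So $\theta_t=\theta_{t,b(t)}$ defines closed curves $g_t(s)=\int_0^se^{i\theta_t}$. This path is smooth into $C^r$ whenever $\tilde\theta$ and $\xi$ are $C^{r-1}$.

The velocity
\[
v_t=-\dot\theta_t=\tilde\theta+\sum\dot b_p\omega_p+\xi/\tau
\]
is within $O(\epsilon)$ of $\omega$ in $L^1$, and $\|\theta_t-\theta\|=O(\epsilon)$. Thus $\dot D=2R_\omega+O(\epsilon)$ uniformly. For small $\epsilon$ this has three consequences. First, $\dot D>0$ on $V$. Second, by Theorem \ref{flex}(2) and compactness, $\dot D(x,y)\ge\eta_j\max\dot D\ge\eta_j\dot\E$ whenever $j\le n$ and $(g_t,x,y)\in\cU_j$. Third, $\E$ rises by at least $\tau$ times the mean of $R_\omega$, which we may assume exceeds $\delta$.

\smallskip\noindent\emph{Step 4: Strictness.}
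We show that the motion is strict, provided that
\begin{equation}\label{X}
R(\theta^{t,b},\xi;I)\ge0\qquad\text{for all flat }I\text{ and all }(t,b)\in Q.
\end{equation}
Only flat arcs $I$ remain to be checked. The chord length of $I$ equals $\max_\vartheta\int_I\cos(\theta-\vartheta)$. Cosine is strictly concave on $[-1/2,1/2]$. So among angle functions with oscillation less than $1/2$ on $I$, the chord length is concave, and it is strictly concave in every nonconstant direction.

Fix $t<\tau$. The line $u\mapsto\theta_t-(u-t)v_t$ arrives at $u=\tau$ at the function $\theta^{\tau,b^*}$, where $b^*=b+(\tau-t)\dot b$ and $(\tau,b^*)\in Q$. There the chord length has nonnegative derivative along the line, by \eqref{flat} and \eqref{X}. By concavity the same holds at $u=t$. The derivative at $u=t$ can vanish only if both $v_t$ and $\tilde\theta$ are constant on $I$. In that case $\theta_t$ is constant on $I$, and the endpoints of $I$ are a taut pair. So the motion is strict, and in particular its curves are simple.

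\smallskip\noindent\emph{Step 5: Three choices of $\xi$.}
For (a), take $\xi=0$ and use \eqref{mult}.

For (b) we use a taut string. Among periodic functions $X\in H^1$ with $|X|\le e$, where $e>0$ is small, minimize
\[
\int_0^{2\pi}\bigl(X'^2-2(\theta(s)-s)X'+2X\bigr)\,ds.
\]
Put $\xi=X'$ and $\tilde\theta=\theta-\xi$. The variational inequality says that $d\tilde\theta\ge0$ where $X<e$, and $d\tilde\theta\le0$ where $X>-e$. So $\tilde\theta$ has locally bounded variation, and
\[
X\,d\tilde\theta=-e\,|d\tilde\theta|.
\]
A jump of $\tilde\theta$ would make $X'$ jump down at a minimum of $X$, or up at a maximum. So $\tilde\theta$ is continuous. On an interval where $\xi\ne0$ we have $|X|<e$, and $\tilde\theta$ is constant. The functions $\xi$ are therefore equicontinuous, and since $|X|\le e$ they tend to $0$ uniformly with $e$.

To check \eqref{X}, let $\Sigma=\sin(\theta^{t,b}-\vartheta)$, as in \eqref{R2}. It vanishes somewhere on $I=[x,y]$, and by \eqref{mult} $d\Sigma$ is a positive multiple of $d\tilde\theta$. Hence
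\[
\int_I\xi\,\Sigma=\bigl[X\Sigma\bigr]_x^y+e\int_I|d\Sigma|\ge0.
\]
The final angle function $\theta^{\tau,b(\tau)}$ has locally bounded variation, which proves (b).

For (c), the critical values of $\theta$ form a closed periodic set of measure zero. Choose a smooth periodic $\chi:\R\to[0,1]$ with small integral over a period, such that $\{\chi=1\}$ is, modulo $2\pi$, a finite union of nondegenerate intervals containing the critical values in their interiors. Put
\[
\xi(s)=\int_{\theta(0)}^{\theta(s)}\chi,\qquad\tilde\theta=\theta-\xi.
\]
On an arc which meets no window, both $\theta^{t,b}$ and $\xi$ are nondecreasing functions of $\theta$. The same is true on $J_p$, where $\theta$ is strictly monotone. So the integrand in \eqref{R1} is nonnegative, and \eqref{X} holds.

By \eqref{mult}, the final curvature is nonzero exactly where $\chi(\theta)<1$. The boundary points of $\{\chi<1\}$ are regular values of $\theta$, so the final curve is clean. The motion is $C^1$ small when $\epsilon$ is small. \qed

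\section{A Quantitative Maxwell--Cremona Argument}\label{lift}

Let $g$ be a $C^1$ curve with hinge set $H$, and let $G$ be the complement of the union of the interiors of the $K_p$. Then $G$ is closed and $G\cap\Gamma=g(H)$. Let $\B=\{|z|<10\}$, and note that $\Gamma\subset\{|z|\le\pi\}$.

\begin{lemma}\label{max}
Let $c$ be locally convex on $\C\setminus\Gamma$. Suppose that at each $g(p)$, $p\in H$, it has limits $c^{\rm in}(p)$ from $\Omega$ and $c^{\rm out}(p)$ from $\Omega^*$, and that
\[
\sigma_p\bigl(c^{\rm in}(p)-c^{\rm out}(p)\bigr)\le0.
\]
Let $c(g(p))$ be the larger limit. If $O$ is a bounded open set meeting $G$, then $c$ attains its maximum over $G\cap\overline O$ on $\partial O$.
\end{lemma}

\begin{proof}
Every $z\in G$ is the midpoint of a segment in $G$ on which $c$ is convex. If $z\notin g(H)$, then $z$ lies in at most one $K_p$, and we can use a supporting line. If $z=g(p)$, we use $T_p$. The small open half disc at $g(p)$ opposite to $K_{p^-}\cup K_p$ lies in $\Omega^*$ if $\sigma_p=1$, and in $\Omega$ if $\sigma_p=-1$. In either case it is on the side with the larger limit. So $c$ is continuous and convex on the closed half disc.

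Now $c$ is upper semicontinuous on $G$, so it attains its maximum over $G\cap\overline O$ on a nonempty compact set. By the above, an extreme point of the convex hull of that set cannot lie in $O$.
\end{proof}

For an arc $I$ with $0<|I|<2\pi$, close up $g|_I$ by its chord, and let $w_I$ be the winding number of the resulting loop. Define the \emph{lifting} $c_I=w_I\ell_I$ on $\C\setminus\Gamma$, with value $0$ on the chord.

\begin{lemma}\label{cI}
The function $c_I$ vanishes for $|z|>\pi$. It is locally affine off the chord, and $c_I-\max(\ell_I,0)$ is locally affine along the chord. Its one sided limits at $g(p)$ exist, and
\[
c_I^{\rm in}(p)-c_I^{\rm out}(p)=1_I(p)\,\ell_I(g(p)).
\]
\end{lemma}

\begin{proof}
The winding number rises by one on crossing the chord into $\{\ell_I>0\}$. This gives the local description, and shows that $c_I$ extends continuously across $g(p)$ when $p\notin I$. If $p$ is interior to $I$, use the identity $c_I=c_{I'}+1_\Omega\ell_I$, where $I'$ is the complementary arc. If $p$ is an endpoint, both limits are zero. Indeed $\ell_I(g(p))=0$, and $w_I$ is bounded because the loop is a finite union of graphs.
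\end{proof}

A \emph{frame} consists of the following data:
\begin{itemize}
\item connected open sets $U,U^*\subset\B$, with $9\in U^*$;
\item a compact set $\Pi\subset U$, an open set $O\subset\B$, and a point $z_0\in O\cap U^*$;
\item an affine function $\ell_0\le1$ on $O$, with $\ell_0(z_0)>0$ and $\partial O\subset\Pi\cup\{\ell_0=0\}$;
\item a disc $B(z_1,\rho)$ with $\overline{B(z_1,2\rho)}\subset U\cup U^*$.
\end{itemize}
It \emph{fits} $(g,H)$ if $U\subset\Omega\cap G$ and $U^*\subset\Omega^*\cap G$.

Every nonconvex curve has such data $\Pi\subset\Omega$, $z_0\in\Omega^*$, $O$, $\ell_0$. To see this, choose $a,b\in\Omega$ such that $[a,b]$ meets $\Omega^*$, and join them by a polygonal path $\Pi$ in $\Omega$. The winding number of the loop $\Pi\cup[b,a]$ jumps across $[a,b]$. So it is nonzero at some $z_0\in\Omega^*$ off the line $ab$. Let $O$ be the component containing $z_0$ of the complement of $\Pi$ and that line. It lies in the convex hull of $\Pi$. Let $\ell_0$ be a suitable affine function vanishing on the line.

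\begin{proposition}\label{frame}
For each frame there is $\eta>0$ with the following property. Suppose the frame fits $(g,H)$ and some chord of $g$ meets $B(z_1,\rho)$. Then there is a closed $\omega=\sum m_p\sigma_pE_p$, with all $m_p\ge0$, such that $R_\omega\ge0$ and
\[
R_\omega(x,y)\ge\eta\max R_\omega>0
\]
for every pair whose chord meets $B(z_1,\rho)$.
\end{proposition}

\begin{proof}
We seek $m$ in the simplex $\{m\ge0,\ \sum m_p=1\}$ satisfying these linear inequalities:
\begin{itemize}
\item $\sum m_p\sigma_p\ell(g(p))\ge0$ for all affine $\ell$;
\item $R(\theta,\omega;I)\ge0$ for all arcs $I$;
\item $R(\theta,\omega;I)\ge\eta R(\theta,\omega;I')$ for all arcs $I'$ and all $I$ whose chord meets $B(z_1,\rho)$.
\end{itemize}
A solution automatically has $\max R_\omega>0$, by \eqref{pointed}.

Suppose there is no solution. By compactness, finitely many of the inequalities are inconsistent. By the minimax theorem, some nonnegative combination of them fails strictly at every vertex of the simplex. Let $t_a$ and $\tau_b$ be the weights of the second and third kinds in this combination, and let $\ell$ be the total of the first kind. Since the failure is strict, we may perturb and rescale so that $\sum\tau_b=1$. Put
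\[
c=1_\Omega\ell+\sum_at_ac_{I_a}+\sum_b\tau_b\Bigl(c_{I_b}+\eta\bigl(\max(\ell_{I_b'},0)-c_{I_b'}\bigr)\Bigr).
\]
By Lemma \ref{cI}, every term is locally convex off $\Gamma$. By that lemma and \eqref{R2}, failure at the vertex $p$ says that $\sigma_p(c^{\rm in}(p)-c^{\rm out}(p))<0$. So Lemma \ref{max} applies to $c$, and to $c$ plus any affine function.

For $\pi<|z|\le10$ we have $0\le c\le50\eta$. Therefore $v=50\eta-c$ is nonnegative on $G\cap\overline\B$, and $v(9)\le50\eta$. It is locally concave on $U$ and on $U^*$.

A nonnegative concave function on a disc takes, on the concentric disc of half the radius, values within a factor $2$ of its value at the center. By chaining discs, the values of $v$ on any compact subset of $U$, or of $U^*$, are comparable. The constants here, and the constants $C$ below, depend only on the frame. In particular $v(z_0)\le C\eta$.

Let $\mu=\min_\Pi v$. Then $v-\mu\ell_0\ge0$ on $G\cap\partial O$. By Lemma \ref{max} the same holds at $z_0$, so $\mu\le v(z_0)/\ell_0(z_0)\le C\eta$. Whichever of $U$ and $U^*$ contains $z_1$, we conclude that $v(z_1)\le C\eta$.

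On the other hand, consider the mean of a function over the circle $|z-z_1|=2\rho$, minus its value at $z_1$. This is nonnegative for every term of $c$. On the enclosed disc, $c_{I_b}$ is an affine function plus $\max(\ell_{I_b},0)$. The zero line of $\ell_{I_b}$ passes within $\rho$ of $z_1$, and $|\nabla\ell_{I_b}|$, the length of the chord, is at least $2\rho$. So the quantity is at least $\rho^2/3$ for $c_{I_b}$, and hence for $c$. Since $v\ge0$ on the circle, $v(z_1)\ge\rho^2/3$. This is a contradiction once $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Given $(f,x,y)\in\mathcal O$, choose a frame with $\overline U$ in the interior of $f$, with $\overline{U^*}$ in its exterior, and with $z_1$ on the chord. Choose a product neighborhood of $(f,x,y)$ such that, for all curves and pairs in its closure, the two inclusions persist and the chord meets $B(z_1,\rho)$. Take the union of its rotations. Countably many of these sets cover $\mathcal O$. Call them $\cU_j$, and put $\eta_j=2^{-j-1}\eta_j'$, where $\eta_j'$ is the constant given by Proposition \ref{frame}.

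Now fix $g$ and $n$, and take a hinge set with $\alpha$ small. Let $j\le n$, and suppose $(g,x,y)\in\overline{\cU_j}$ for some pair. By Lemma \ref{hinge}(3), the $j$th frame fits a rotated copy of $(g,H)$. We obtain $\omega^j$ with $\max R_{\omega^j}=1$ and $R_{\omega^j}\ge\eta_j'$ at all such pairs.

Call a pair \emph{rigid} if it lies in a single $[p,p^+]$, and let $K=\bigcup K_p$. We claim that the chord of a pair which is not rigid leaves $K$. It is not contained in one $K_p$. If it stayed in $K$, it would pass between some $K_{p^-}$ and $K_p$ through $g(p)$, and so would run along $T_p$. But $K_p\cap T_p$ contains no other point of $\Gamma$ and meets no other polygon away from $g(p)$. The chord must therefore continue out of $K$.

The set $K$ is a cyclic chain of convex polygons, so its complement has exactly two components. Choose $\Pi$, $O$, $z_0$, $\ell_0$ for $g$ in advance. For small $\alpha$, one component lies in $\Omega$ and contains $\Pi$, and the other lies in $\Omega^*$ and contains $z_0$. Intersected with $\B$, they give a frame which fits, with $z_1$ any point of $\B\setminus K$.

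Consider the finite dimensional cone of closed $\omega=\sum m_p\sigma_pE_p$ with $m\ge0$ and $R_\omega\ge0$. By Proposition \ref{frame}, for each pair which is not rigid, some element of the cone has $R_\omega>0$ at that pair. A relative interior point $\omega^*$ of the cone has this property at all such pairs at once. Short arcs about the hinges show that all its coefficients $m_p$ are positive. Normalize so that $\max R_{\omega^*}=1$, set $\omega^j=\omega^*$ for those $j\le n$ not yet treated, and put
\[
\omega^0=2^{-n}\omega^*+\sum_{j\le n}2^{-j}\omega^j.
\]

Since $g(H)$ is not collinear, there are real $a_p$ for which $\omega'=\theta+\sum a_pE_p$ is closed. At a rigid pair which is not taut, \eqref{R1} and \eqref{R2} give $R_{\omega'}=R(\theta,\theta;I)>0$, where $I\subset[p,p^+]$ is the arc it bounds. Thus $R_{\omega'}>0$ at all zeros of $R_{\omega^0}$ in the compact set $V$. For small $e>0$, the function $\omega=\omega'+\omega^0/e$ then has the required form, satisfies (2), and has $R_\omega>0$ on $V$.

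Finally, let $I$ be a flat arc on which $\theta$ is not constant. The term $\theta$ contributes positively to $R(\theta,\omega;I)$. If $I$ contains a hinge $p$, then $I\subset J_p$, and that hinge contributes nonnegatively by \eqref{pointed}. This proves (1).
\end{proof}

\section{An Unfolding of Nearly Convex Curves}\label{end}

Proposition \ref{reach} only brings a curve close to a convex one. In this section we finish the motion smoothly and in finite time. We put the origin inside the curve and use $W=|g|^2/2$ as the unknown. Motions are translated back afterwards.

Let $\cW=\{W\in C^1(S):2W>W'^2\}$, an open convex set. For $W\in\cW$ put
\[
h=\sqrt{2W-W'^2},\qquad A_I(W)=\int_I\frac h{2W},\qquad
g_W(s)=\sqrt{2W(s)}\,\exp\Bigl(i\int_0^s\frac h{2W}\Bigr).
\]
Then $g_W:\R\to\C$ has unit speed, and $\overline{g_W}\,g_W'=W'+ih$. Write $A=A_{[0,2\pi]}$. If $A(W)=2\pi$, then $g_W$ is simple and closed. Up to rotation, every $C^1$ curve with $\det(g,g')>0$ arises in this way. The angle function has locally bounded variation exactly when $W'$ does, and then
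\begin{equation}\label{curv}
dW'=ds-h\,d\theta.
\end{equation}
Thus $\theta$ is nondecreasing exactly when $W''\le1$.

Let $\hat W$ be the least function above $W$ for which $\hat W-s^2/2$ is concave on $\R$. It is periodic and $C^1$. It agrees with $W$ at a maximum point of $W$, and $\hat W''=1$ where $\hat W>W$. The least concave majorant of a $C^1$ function $w$ has derivative
\[
\inf_{x<s}\,\sup_{y>s}\frac{w(y)-w(x)}{y-x}
\]
at $s$. Hence $W\mapsto\hat W$ does not increase distances in the norm $\max(\|W\|_\infty,\|W'\|_\infty)$.

For $I=[x,y]$ with $x<y$, define
\[
M_I(W)=2W(x)+2W(y)-4\sqrt{W(x)W(y)}\,\cos\min\bigl(A_I(W),\pi\bigr).
\]
This function is $C^1$ on $\cW$. Where $A_I\le\pi$, it and its derivative agree with those of the squared chord length. If $A=2\pi$, every pair bounds an arc with $A_I\le\pi$.

\begin{lemma}\label{concave}
Let $W\in\cW$.
\begin{itemize}
\item[(1)] $M_I$ is concave on $\cW$.
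\item[(2)] $dM_I(W)[1]\ge0$, with equality only if $g_W$ is straight on $I$.
\item[(3)] Suppose $\hat W\in\cW$, and put $\psi=\hat W-W$. Then $dM_I(W+t\psi)[\psi]\ge0$ for $0\le t\le1$. If $\psi\ne0$ and $t<1$, then $dA(W+t\psi)[\psi]>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $M_I(W)$ is the maximum of $|F(y)-F(x)|^2$ over all $1$-Lipschitz paths $F$, in Euclidean spaces of any dimension, with $|F|^2=2W$. Indeed, $F/|F|$ has speed at most $h/2W$. Equality is attained by following $g_W$ and freezing its argument once it has turned through $\pi$. Given maximizers $F_0$ and $F_1$ for $W_0$ and $W_1$, the path $(\sqrt{1-t}\,F_0,\sqrt t\,F_1)$ is a competitor for $(1-t)W_0+tW_1$. This proves (1).

As $c\to\infty$ we have $M_I(W+c)\to|I|^2$. Also $M_I\le|I|^2$, with equality only if a maximizer is a unit speed segment, which forces $W''=1$ on $I$. With (1), this proves (2).

For the first part of (3) it suffices, by concavity, to treat $t=1$. If $A_I(\hat W)\ge\pi$, the claim follows from $\psi\ge0$. Otherwise let $g=g_{\hat W}$. The vector $g'/h$ is locally constant where $\psi>0$. So the field $\varphi=-ig'\psi/h$ satisfies $g\cdot\varphi=\psi$ and $g'\cdot\varphi'=0$. These two equations determine the variation of $g$ in the direction $\psi$, up to a rotation about the origin. The arc $g(I)$ and the two radii to its ends bound a convex region, and $\varphi$ is an outward normal field along the arc. So $\varphi$ does not shorten the chord.

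For the second part, let $P$ be the closure of a component of $\{\psi>0\}$. Then $M_P(\hat W)=|P|^2$, while $M_P(W+t\psi)<|P|^2$ for $t<1$. By concavity, $dM_P(W+t\psi)[\psi]>0$. Since $\psi$ vanishes at the ends of $P$, this forces $dA_P(W+t\psi)[\psi]>0$. We sum over $P$, noting that $\psi'=0$ wherever $\psi=0$.
\end{proof}

Let $W_\infty$ come from a convex $C^1$ curve surrounding the origin. By \eqref{curv},
\[
d\Bigl(\frac{W'}{2Wh}\Bigr)=\frac{h^2-W}{2W^2h}\,ds-\frac{d\theta}{h^2},
\]
and so
\[
dA(W_\infty)[1]=\int_S\frac{W-h^2}{2W^2h}\,ds=-\int_S\frac{d\theta}{h^2}<0.
\]
By the implicit function theorem, there are an open ball $\mathcal B$ about $W_\infty$, a number $c_1>0$, and a smooth function $c:\mathcal B\to(-c_1,c_1)$ with $A(W+c(W))=2\pi$. We may arrange that $W+a\in\cW$ and $dA(W+a)[1]<0$ for all $W\in\mathcal B$ and $|a|\le c_1$. In particular $c(W)=0$ if $A(W)=2\pi$. Since $\hat W_\infty=W_\infty$, the map $W\mapsto\hat W$ preserves $\mathcal B$. To any path $W_t$ in $\mathcal B$ we associate the motion $g_{W_t+c(W_t)}$.

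\begin{lemma}\label{finish}
Let $W\in\mathcal B$ with $\psi=\hat W-W\ne0$. The motion associated to $W+t\psi$, $0\le t\le1$, is a strict unfolding. It is a $C^r$ motion if $W$ and $\hat W$ are $C^r$.
\end{lemma}

\begin{proof}
The operation $W\mapsto\hat W$ commutes with adding constants, so Lemma \ref{concave}(3) applies along this motion. It gives $\dot c=-dA[\psi]/dA[1]>0$ for $t<1$. Hence
\[
\dot M_I=dM_I[\psi]+\dot c\,dM_I[1]>0
\]
unless the curve is straight on $I$. The final curve is convex by \eqref{curv}.
\end{proof}

In general $\hat W''$ has jumps. The next lemma removes them.

\begin{lemma}\label{cut}
Let $2\le r\le\infty$. Suppose $W\in\mathcal B$ has $A(W)=2\pi$, and $g_W$ is a clean nonconvex $C^r$ curve. Then there is $W^*\in\mathcal B$ such that $W^*$ and $\widehat{W^*}$ are $C^r$ and distinct, and the motion associated to the segment from $W$ to $W^*$ is strict.
\end{lemma}

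\begin{proof}
Put $\nu=1-W''=h\kappa$, $\psi=\hat W-W$, and $C=\{\psi=0\}$. We have $\nu\ge0$ on $C$, and each component of $S\setminus C$ contains a point with $\nu<0$. By cleanness there are only finitely many such components, and $\psi''=1_{S\setminus C}\,\nu$ almost everywhere.

Let $Y$ be the finite set of their endpoints at which $\nu>0$. At any other endpoint, cleanness makes $\nu$ vanish identically on one side. So $\psi$ is $C^r$ away from $Y$. Put $\nu_0=\nu-\psi''/2$.

Along the path $W+t\psi/2$, $0\le t\le1$, we have $\dot c\ge2\gamma$ for some $\gamma>0$, as in Lemma \ref{finish}. For $p\in Y$ let
\[
N_p=[p-\beta,p+\beta],\qquad N_p'=[p-2\beta,p+2\beta].
\]
Take $\beta$ so small that the $N_p'$ are disjoint, contain no other endpoints, and have $\nu>0$ on them. Since $\psi(p)=\psi'(p)=0$, we can also make $\psi$ and $\psi'$ as small on $N_p'$ as we wish, compared with $\gamma$.

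For $\epsilon\ll\beta$, let $\chi:S\to[0,1]$ be smooth, equal to $1$ near $Y$, and supported within $\epsilon$ of $Y$. In each open half of each $N_p$, fix two smooth nonnegative bumps with disjoint compact supports. There is a combination $e$ of these bumps, with coefficients $O(\epsilon)$, such that $\chi\nu_0+e$ has vanishing zeroth and first moments on each half. So there is a function $u$ supported in $\bigcup N_p$ with
\[
u''=\chi\nu_0+e,\qquad u=u'=0\text{ on }Y,\qquad\|u\|_{C^1}=O(\epsilon).
\]
Set $\Psi=\psi/2+u$ and $W^*=W+\Psi$. Then
\[
\nu^*:=1-W^{*\prime\prime}=(1-\chi)\nu_0-e.
\]
This function is $C^{r-2}$, vanishes near $Y$, and is nonnegative on each $N_p'$.

The function $Z=\hat W+1_Cu$ is $C^1$, and $1-Z''=1_C\nu^*$ is nonnegative and $C^{r-2}$. The difference $Z-W^*$ vanishes on $C$ and equals $\psi/2$ outside the $N_p$. On $N_p\setminus C$ it is convex and vanishes to first order at $p$. Thus $Z\ge W^*$, with equality on $C$, and $Z''=1$ off $C$. It follows that $Z=\widehat{W^*}$. So $\widehat{W^*}$ is $C^r$ and differs from $W^*$.

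It remains to check strictness along $W_t=W+t\Psi+c(W+t\Psi)$. For small $\epsilon$ we have $\dot c\ge\gamma$. Fix $t<1$ and an arc $I$ with $A_I\le\pi$. There are three cases.

If $I$ misses all the $N_p$, then $\dot M_I=\frac12dM_I[\psi]+\dot c\,dM_I[1]$, and only the restriction of $W_t$ to $I$ matters. Lemma \ref{concave} applies as before.

Suppose $I$ meets $N_p$ but is not contained in $N_p'$. Then it contains a component of $N_p'\setminus N_p$. Such arcs form a compact set, and none of them is straight along the path with $u=0$. Along that path $\dot M_I$ therefore has a positive lower bound on them, for $0\le t\le1$. This persists for small $\epsilon$.

Finally suppose $I\subset N_p'$. There $\nu_t=1-W_t''=(1-t)\nu+t\nu^*>0$, and
\[
h_t\dot h_t=\dot c+\Psi-W_t'\Psi'\ge\gamma/2,\qquad
h_t\dot\kappa_t=(\nu^*-\nu)-\nu_t\dot h_t/h_t.
\]
Off the bumps, $\nu^*\le\nu$. On the bumps, $\nu^*-\nu\le O(\epsilon)$, while $\nu_t$ is bounded below independently of $\epsilon$. So $\dot\kappa_t<0<\kappa_t$ on $N_p'$. The arc is convex, so $\ell_I(g)>0$ on its interior, and \eqref{R2} gives
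\[
\dot M_I=-2\int_I\ell_I(g)\,\dot\kappa_t\,ds>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
We concatenate strict $C^r$ motions, and stop if one of them ends at a convex curve.

If $r=1$, first use Proposition \ref{local}(b) to make the total curvature finite. If $r\ge2$, it is finite already. Let $f_\infty$ be given by Proposition \ref{reach}. Put the origin inside it, and form $W_\infty$ and $\mathcal B$. By that proposition, we can move to a curve whose function $W$ lies in $\mathcal B$.

If $r=1$, Lemma \ref{finish} completes the unfolding. If $r\ge2$, use Proposition \ref{local}(c) to make the curve clean while keeping $W\in\mathcal B$. Then apply Lemma \ref{cut}, followed by Lemma \ref{finish}.
\end{proof}

\section{Open Problems}

Theorem \ref{smooth} assumes that the whole curve is regular. We have not proved a local version.

\begin{question}
Suppose a rectifiable curve is smooth on an open arc. Does it have an unfolding which keeps that arc smooth?
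\end{question}

The examples in Theorem \ref{sharp} each fail to be a graph near one point. Between them and the $C^1$ curves lies a class which we have not treated.

\begin{question}
If a nonconvex curve is locally a Lipschitz graph, does it have an unfolding which is smooth in the Lipschitz norm? Does the conclusion of Theorem \ref{sharp}(1) hold for it?
\end{question}

\end{document}
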